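\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{times,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmrk}[theorem]{Remark}

\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Short proofs for the resonance arrangement]{Short proofs of universality and of the Betti number formulas for the resonance arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The resonance arrangement $\A_n$ consists of the hyperplanes in $\R^n$ on which some non-empty sum of coordinates vanishes.
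K\"uhne proved that every rational arrangement is a minor of some $\A_n$.
We deduce this in a few lines by exhibiting one subspace on which $\A_{2rm}$ cuts out all hyperplanes with normal vectors in $\{-m,\dots,m\}^r$.

K\"uhne also expressed the Betti numbers of $\A_n$ through Stirling numbers of the second kind.
We obtain this expansion, with the positivity and the upper bound for its coefficients, from one weighted count of $0/1$-matrices.
The same count gives the formulas for the second and third Betti numbers without broken circuits or computer calculations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Resonance Arrangement}
This article gives simpler proofs of the three theorems of K\"uhne~\cite{Kuh23} on the following arrangement.

\begin{defn}
Let $n\ge1$. The \emph{resonance arrangement} $\A_n$ is the set of the $2^n-1$ hyperplanes $\{\sum_{i\in I}x_i=0\}$ of $\R^n$, where $I$ runs through the non-empty subsets of $[n]$.
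\end{defn}

It occurs in algebraic geometry, mathematical physics and economics, and the introductions of~\cite{GMP21,Kuh23} survey these connections.
The first theorem says that every rational arrangement can be found inside it.
As in~\cite{Kuh23}, all hyperplanes are linear.

\begin{theorem}[{\cite[Theorem 1.2]{Kuh23}}]\label{thm:universality}
Every hyperplane arrangement defined over $\Q$ is a minor of $\A_n$ for some $n$.
Every matroid representable over $\Q$ is a minor of the matroid of $\A_n$ for some $n$.
\end{theorem}

K\"uhne writes each normal vector as a signed sum of $0/1$-vectors, adds coordinates and auxiliary vectors for every summand, and recovers the given matrix by pivoting in a large block matrix.
We keep his idea that contracting a $0/1$-vector can produce a minus sign, but we apply it to the variables rather than to the normal vectors.
Then one family of equations $y+z=0$ serves all hyperplanes at once, and no row reduction is left to do.
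For an arrangement in $\R^r$ with integer coefficients of absolute value at most $m$, the proof gives $n=2rm$, whatever the number of hyperplanes.

\subsection{Betti Numbers of $\A_n$}
By Zaslavsky's theorem~\cite{Zas75}, the chambers of $\A_n$ are counted by the sum of the following numbers.

\begin{defn}
For $S\subseteq\A_n$ let $\rk(S)$ be the codimension of $\bigcap_{H\in S}H$.
The \emph{Betti number} $b_i(\A_n)$ is the absolute value of the coefficient of $t^{n-i}$ in the \emph{characteristic polynomial}
\[
\chi(\A_n;t)\coloneqq\sum_{S\subseteq\A_n}(-1)^{|S|}t^{n-\rk(S)}.
\]
\end{defn}

Let $S(n,k)$ be the Stirling number of the second kind, that is, the number of partitions of $[n]$ into $k$ blocks.

\begin{theorem}[{\cite[Theorem 1.4]{Kuh23}}]\label{thm:stirling}
For $i\ge0$ and $i+1\le k\le2^i$ there are positive integers $c_{i,k}\le\binom{2^i-1}{k-1}\frac{(k-1)!}{i!}$ such that
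\[
b_i(\A_n)=\sum_{k=i+1}^{2^i}c_{i,k}\,S(n+1,k)\qquad\text{for all }n\ge1.
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{Kuh23}}]\label{thm:betti}
For all $n\ge1$,
\begin{align*}
(i)\quad b_2(\A_n)&=2S(n+1,3)+3S(n+1,4)=\tfrac12(4^n-3^n-2^n+1),\\
(ii)\quad b_3(\A_n)&=9S(n+1,4)+80S(n+1,5)+345S(n+1,6)\\
&\qquad+840S(n+1,7)+840S(n+1,8)\\
&=\tfrac1{24}(4\cdot8^n-15\cdot6^n+15\cdot5^n-14\cdot4^n+18\cdot3^n-7\cdot2^n-1).
\end{align*}
\end{theorem}

According to~\cite{Kuh23}, formula $(i)$ was found earlier by Billera.

The original proof of Theorem~\ref{thm:stirling} orders the hyperplanes, encodes tuples of them by a set partition and a ``prototype'', and shows that this encoding respects broken circuits.
For $b_3$ it combines a count of intersecting families due to Jovovic and Kilibarda with a classification of four-element circuits and bijections that enumerate them.
Proudfoot and Ramos~\cite{PR21} derived a weaker form of Theorem~\ref{thm:stirling}, for a wider class of arrangements, from the theory of $\mathrm{FS}^{\mathrm{op}}$-modules.
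Chroman and Singhal~\cite{CS21} wrote $b_i(\A_n)$ as an alternating sum over $0/1$-matrices, grouped by their sets of rows, and evaluated it by computer for $i=4$.
Recently, Zuev and Bludov~\cite{ZB26} used a matrix version of prototypes to find the two leading terms of $b_i(\A_n)$ for fixed $i$.

As in~\cite{Kuh23,CS21,ZB26}, our Stirling numbers come from collecting the equal rows of a matrix.
The simplification is to spread the M\"obius invariant of each flat evenly over its bases.
Every $0/1$-matrix with independent columns then has a weight in $(0,1]$, so there is no ordering to track and no cancellation.
(A different weighted sum over ordered bases, with weights attached to flags, was used by Irmatov~\cite{Irm18} in his work on threshold functions.)
For $b_3$ the weights can be read off from a table with three rows.

Section~\ref{sec:minors} fixes our conventions on minors, and Section~\ref{sec:universality} proves Theorem~\ref{thm:universality}.
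In Section~\ref{sec:mobius} we recall the M\"obius invariant, which we use in Section~\ref{sec:stirling} to prove Theorem~\ref{thm:stirling}.
Sections~\ref{sec:b2} and~\ref{sec:b3} treat the two parts of Theorem~\ref{thm:betti}.
The proofs use none of the results just discussed.

\section{Minors of Arrangements and Matroids}\label{sec:minors}

We follow~\cite{Oxl11} for the basic notions of matroid theory.

\begin{defn}
Let $\A$ be an arrangement, $K\subseteq\A$ and $X=\bigcap_{H\in K}H$.
The \emph{contraction} of $\A$ by $K$ is the arrangement $\{H\cap X\mid H\in\A,\ X\not\subseteq H\}$ in $X$.
A \emph{minor} of $\A$ is an arrangement that is linearly isomorphic to a subset of a contraction.
\end{defn}

The matroid $M(\A)$ records the linear dependencies among the defining forms of $\A$.
Contracting $K$ means passing to the quotient by the span of the forms of $K$, and this span consists of all forms that vanish on $X$.
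Hence $M(\A)/K$ is represented by the restrictions to $X$ of the remaining forms.

\section{Universality}\label{sec:universality}

Fix $r,m\ge1$ and call the coordinates of $\R^{2rm}$ by the names $y_{j,s}$ and $z_{j,s}$, where $j\in[r]$ and $s\in[m]$.
Let $K\subseteq\A_{2rm}$ consist of the hyperplanes
\[
y_{j,s}+z_{j,t}=0\qquad(j\in[r],\ s,t\in[m]).
\]
The solutions of these equations are given by $y_{j,s}=x_j$ and $z_{j,s}=-x_j$ for arbitrary $x_1,\dots,x_r\in\R$.
This identifies their solution space $X$ with $\R^r$.
For integers $0\le p_j,q_j\le m$ we have on $X$
\begin{equation}\label{eq:restrict}
\sum_{j=1}^r\Bigl(\sum_{s=1}^{p_j}y_{j,s}+\sum_{s=1}^{q_j}z_{j,s}\Bigr)=\sum_{j=1}^r(p_j-q_j)\,x_j.
\end{equation}

\begin{exmp}
For $r=m=2$, the hyperplane $y_{1,1}+y_{1,2}+z_{2,1}=0$ of $\A_8$ meets the plane $X$ in the line $2x_1-x_2=0$.
\end{exmp}

\begin{proof}[Proof of Theorem~\ref{thm:universality}]
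Clear denominators, so that the arrangement is defined by forms $\sum_ja_jx_j$ on $\R^r$ with integers $|a_j|\le m$.
Each of them is the right side of~\eqref{eq:restrict} for $p_j=\max(a_j,0)$ and $q_j=\max(-a_j,0)$, and the left side defines a hyperplane of $\A_{2rm}$.
So the arrangement is a subset of the contraction of $\A_{2rm}$ by $K$.

A matroid representable over $\Q$ is likewise given by integer forms $\ell_1,\dots,\ell_N$, which may now be zero or repeated.
We must lift them to distinct hyperplanes outside $K$.
To do so, increase $m$ by $N+1$, and add $e+1$ to all $p_j$ and $q_j$ when lifting $\ell_e$.
The right side of~\eqref{eq:restrict} does not change.
The lifts are distinct because $\min(p_1,q_1)=e+1$, and they avoid $K$ because they have at least four terms.
Contracting $K$ and deleting everything but the lifts leaves the given matroid.
\end{proof}

\section{The M\"obius Invariant}\label{sec:mobius}

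\begin{defn}
For a matroid $M$ let $\beta(M)$ be the number of its bases, and let
\[
\mu(M)\coloneqq\sum_{S\text{ spanning}}(-1)^{|S|-\rk(M)}
\]
be its (unsigned) \emph{M\"obius invariant}.
We use the same notation for finite sets of vectors.
\end{defn}

The next inequalities are classical, cf.~\cite{Rot64}. We include their short proof.

\begin{lemm}\label{lem:mobius}
Every matroid satisfies $0\le\mu(M)\le\beta(M)$, and $\mu(M)>0$ if $M$ has no loops.
\end{lemm}
\begin{proof}
For the empty matroid $\mu=\beta=1$.
Otherwise pick an element $e$, and sort spanning sets and bases by whether they contain it.
If $e$ is a loop, then $\mu(M)=0$.
If $e$ is a coloop, deleting it changes neither $\mu$ nor $\beta$.
In the remaining case both invariants satisfy $f(M)=f(M\setminus e)+f(M/e)$.
Since deletion creates no loops, both claims follow by induction.
\end{proof}

Let $E_n\coloneqq\{0,1\}^n\setminus\{0\}$ be the set of normal vectors of $\A_n$.
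A \emph{flat} is the intersection of $E_n$ with a linear subspace.
Each subset of $E_n$ is a spanning subset of exactly one flat.
Grouping the terms of $\chi(\A_n;t)$ accordingly gives
\begin{equation}\label{eq:flats}
b_i(\A_n)=\sum_{F\text{ flat of rank }i}\mu(F),\qquad
\chi(\A_n;t)=\sum_{i=0}^n(-1)^ib_i(\A_n)\,t^{n-i}.
\end{equation}

\section{Proof of Theorem~\ref{thm:stirling}}\label{sec:stirling}

For a set $P\subseteq E_i$ that spans $\R^i$ put
\[
P^*\coloneqq\{v\in\R^i\setminus\{0\}\mid\langle\rho,v\rangle\in\{0,1\}\text{ for all }\rho\in P\}.
\]
Let $A$ be any $n\times i$ matrix whose set of non-zero rows is $P$.
The linear map $v\mapsto Av$ is injective, and it carries $P^*$ onto the flat of $E_n$ spanned by the columns of $A$.
In particular, $P^*$ is finite and has the same matroid as this flat.
By Lemma~\ref{lem:mobius}, the \emph{weight}
\[
w(P)\coloneqq\frac{\mu(P^*)}{\beta(P^*)}
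\]
lies in $(0,1]$.
Let $W_{i,k}$ be the total weight of the spanning sets $P\subseteq E_i$ with $|P|=k-1$.
Such sets exist exactly when $i+1\le k\le2^i$.

\begin{prop}\label{prop:count}
For all $i\ge0$ and $n\ge1$,
\[
i!\,b_i(\A_n)=\sum_{k=i+1}^{2^i}W_{i,k}\,(k-1)!\,S(n+1,k).
\]
\end{prop}
\begin{proof}
Give every $0/1$-matrix of size $n\times i$ and rank $i$ the weight of its set of non-zero rows.
We add up these weights in two ways.

The columns of such a matrix are an ordered basis of a flat $F$ of rank $i$.
Each $F$ arises from $i!\,\beta(F)$ matrices, all of weight $\mu(F)/\beta(F)$.
By~\eqref{eq:flats} the total is the left side.

On the other hand, fix $P$ with $|P|=k-1$.
After appending a zero row, the matrices whose set of non-zero rows is $P$ become the surjections $[n+1]\to P\cup\{0\}$ that send $n+1$ to $0$.
There are $(k-1)!\,S(n+1,k)$ of these, so the total is the right side.
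\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stirling}]
Proposition~\ref{prop:count} is the required expansion with
\begin{equation}\label{eq:c}
c_{i,k}=\frac{(k-1)!}{i!}\,W_{i,k}.
\end{equation}
The weights lie in $(0,1]$, so $0<W_{i,k}\le\binom{2^i-1}{k-1}$.
This gives positivity and the upper bound.
Finally, $c_{0,1}=1$, and for $i\ge1$ the expansion at $n=k-1$ reads
\begin{equation}\label{eq:triangular}
c_{i,k}=b_i(\A_{k-1})-\sum_{l=i+1}^{k-1}c_{i,l}\,S(k,l).
\end{equation}
Hence the $c_{i,k}$ are integers by induction on $k$.
\end{proof}

\begin{rmrk}\label{rem:powers}
Counting the above surjections by inclusion--exclusion gives
\[
(k-1)!\,S(n+1,k)=\sum_{j=0}^{k-1}(-1)^{k-1-j}\binom{k-1}{j}(j+1)^n.
\]
So $i!\,b_i(\A_n)$ arises from the polynomial $\sum_kW_{i,k}(u-1)^{k-1}$ by replacing each $u^j$ with $(j+1)^n$.
\end{rmrk}

\section{The Second Betti Number}\label{sec:b2}

From now on $e_1,e_2,\dots$ denote the standard basis vectors.

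\begin{proof}[Proof of Theorem~\ref{thm:betti} $(i)$]
Since $\chi(\A_2;t)=t^2-3t+2$, equation~\eqref{eq:triangular} gives $c_{2,3}=2$, and so $W_{2,3}=2$.
For $k=4$ the only set is $P=E_2$, and $P^*=\{e_1,e_2\}$.
Hence $W_{2,4}=1$ and $c_{2,4}=3$.
The second expression follows from Remark~\ref{rem:powers} and the identity $2(u-1)^2+(u-1)^3=u^3-u^2-u+1$.
\end{proof}

\section{The Third Betti Number}\label{sec:b3}

A two-dimensional subspace of $\R^n$ projects injectively to some pair of coordinates, so it contains at most three vectors of $E_n$.
This has two consequences.
First, every $P\subseteq E_3$ with $|P|\ge4$ spans $\R^3$.
Second, since $P^*$ is isomorphic to a flat, any four of its vectors span $\R^3$, and two distinct dependent triples in it share at most one vector.
If $P^*$ has $p$ vectors and $d$ dependent triples, then $\mu(P^*)=\sum_{j\ge3}(-1)^{j-3}\binom pj-d$, and therefore
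\begin{equation}\label{eq:w3}
w(P)=\frac{\binom{p-1}2-d}{\binom p3-d}.
\end{equation}

To determine $P^*$, identify $E_3$ with the non-empty subsets of $[3]$, written without braces.
Three of them have even size and four have odd size.
For $v\in\R^3$ put
\[
D(v)\coloneqq\Bigl\{I\in E_3\Bigm|\sum_{a\in I}v_a\notin\{0,1\}\Bigr\}.
\]
A non-zero vector $v$ lies in $P^*$ if and only if $D(v)\subseteq E_3\setminus P$.
The pigeonhole step in the next proof also appears in work of Melo and Winter~\cite{MW17}; see~\cite{GJ18} for related counts in all dimensions.

\begin{lemm}\label{lem:twelve}
Apart from $0,e_1,e_2,e_3$, the vectors with $|D(v)|\le3$ are the following twelve, where $\{a,b,c\}=[3]$:
\[
\begin{array}{c|c|c}
v&D(v)&\text{number}\\ \hline
e_a+e_b&\{ab,\,abc\}&3\\
e_c-e_a&\{ab,\,a\}&6\\
e_a+e_b-e_c&\{ab,\,c\}&3
\end{array}
\]
Each pair of an even and an odd member of $E_3$ occurs exactly once as $D(v)$.
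\end{lemm}
\begin{proof}
Suppose $|D(v)|\le3$ and fix $a\in[3]$.
One of the four disjoint pairs $\{I,I\cup\{a\}\}$ with $I\subseteq[3]\setminus\{a\}$ avoids $D(v)$, so $v_a\in\{0,1,-1\}$.
Up to permuting coordinates, the vectors of $\{0,1,-1\}^3$ not named in the lemma are
\[
(-1,0,0),\quad(1,1,1),\quad(1,-1,-1),\quad(-1,-1,0),\quad(-1,-1,-1),
\]
and these have $|D(v)|=4,4,4,6,7$.
The table follows by evaluating the subset sums.
It pairs the even set $ab$ once with each of $abc$, $a$, $b$ and $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti} $(ii)$]
We have $\chi(\A_3;1)=0$ by definition and $b_2(\A_3)=15$ by part $(i)$.
Thus $c_{3,4}=b_3(\A_3)=1-7+15=9$ and $W_{3,4}=9$.

Now let $|P|=k-1\ge4$ and $T\coloneqq E_3\setminus P$, so that $|T|=8-k\le3$.
By Lemma~\ref{lem:twelve}, the set $P^*$ consists of $e_1,e_2,e_3$ and one extra vector for each even--odd pair in $T$.
If there is no such pair, then $w(P)=1$.
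We evaluate the other weights by~\eqref{eq:w3}.
\begin{description}
\item[Case 1: $|T|\le1$]
There are no pairs, so $W_{3,8}=1$ and $W_{3,7}=7$.

\item[Case 2: $|T|=2$]
Of the $21$ sets $T$, nine have a single parity.
Nine give an extra vector with two non-zero entries, where $(p,d)=(4,1)$.
Three give one with three non-zero entries, where $(p,d)=(4,0)$.
Hence $W_{3,6}=9+9\cdot\frac23+3\cdot\frac34=\frac{69}4$.

\item[Case 3: $|T|=3$]
Of the $35$ sets $T$, five have a single parity.
Each of the other $30$ gives two extra vectors $v,v'$ with $D(v)\cap D(v')\ne\emptyset$.
We claim that $(p,d)=(5,2)$.
If both vectors have two non-zero entries, each forms a dependent triple with two standard basis vectors.
Otherwise, say $v'=e_a+e_b-e_c$.
By the table, $v$ is one of $e_a+e_b$, $\pm(e_a-e_c)$, $\pm(e_b-e_c)$.
So $v$ forms one dependent triple with two standard basis vectors, and another with $v'$ and the third standard basis vector.
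In either case $d\ge2$, and three dependent triples would need at least $3+2+1=6$ vectors.
This proves the claim, and $W_{3,5}=5+30\cdot\frac12=20$.
\end{description}
By~\eqref{eq:c} we obtain $(c_{3,4},\dots,c_{3,8})=(9,80,345,840,840)$.
The second expression follows from Remark~\ref{rem:powers} and
\[
4\sum_{k=4}^8W_{3,k}(u-1)^{k-1}=4u^7-15u^5+15u^4-14u^3+18u^2-7u-1.\qedhere
\]
\end{proof}

\end{document}
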